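\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{hone}{(H1)}
\newtheorem*{htwo}{(H2)}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{\alph{enumi})}}

\newcommand\Ee{\mathbb{E}}
\newcommand\Pp{\mathbb{P}}
\newcommand\real{\mathbb{R}}
\newcommand\rd{{\mathbb{R}^d}}
\newcommand\I{\mathbf{1}}
\newcommand\dif{\mathrm{d}}
\newcommand\eup{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\Lip{\mathrm{Lip}}
\newcommand\HS{\mathrm{HS}}
\newcommand\law{\mathrm{law}}
\newcommand\Ascr{\mathscr{A}}
\newcommand\Dscr{\mathscr{D}}
\newcommand\Bcal{\mathcal{B}}
\newcommand\Kcal{\mathcal{K}}
\newcommand\jb[1]{\langle #1\rangle}

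\begin{document}
\title[Stable and Brownian dynamics with degenerate noise]{Optimal Wasserstein-$1$ distance between stable and Brownian dynamics with degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the $\rd$-valued stochastic differential equations
\begin{gather*}
 \dif X_t=b(X_t)\,\dif t+\sigma(X_{t-})\,\dif L_t,\quad X_0=x,\\
 \dif Y_t=b(Y_t)\,\dif t+\sigma(Y_t)\,\dif B_t,\quad Y_0=y,
\end{gather*}
where $L$ is a symmetric $\alpha$-stable process and $B$ is a Brownian motion in $\real^m$. Assuming only that $b$ and $\sigma$ are Lipschitz, we prove that on bounded time intervals
\[
 W_1\left(\law(X_t^x),\law(Y_t^x)\right)\leq C(1+|x|)(2-\alpha)\log\frac{\eup}{2-\alpha},
\]
with $C$ independent of $d$. No ellipticity or bracket condition is needed. If the Brownian equation contracts in $W_1$, the bound is uniform in time and passes to the invariant measures. A smooth ergodic equation in the plane shows that the logarithm is necessary, so the rate $2-\alpha$ known for elliptic equations is false in general.

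For additive noise, however degenerate, the logarithm disappears. For the two-dimensional Navier--Stokes equations with any viscosity, forced in as few as four Fourier modes, we show that the $W_1$-distance between the stable and the Brownian invariant measures has exact order $2-\alpha$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares two stochastic differential equations (SDEs) in $\rd$ which have the same coefficients but different noises:
\begin{gather}
 \dif X_t=b(X_t)\,\dif t+\sigma(X_{t-})\,\dif L_t,\quad X_0=x,\label{stableSDE}\\
 \dif Y_t=b(Y_t)\,\dif t+\sigma(Y_t)\,\dif B_t,\quad Y_0=y.\label{BMSDE}
\end{gather}
Here $\sigma(x)$ is a $d\times m$ matrix of arbitrary rank, $B$ is a standard Brownian motion in $\real^m$, and $L$ is the symmetric $\alpha$-stable process in $\real^m$, $1<\alpha<2$, with L\'evy measure
\begin{equation}\label{levy}
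 \nu(A)=c_\alpha(2-\alpha)\int_{\mathbb S^{m-1}}\int_0^\infty\I_A(r\theta)\,\frac{\dif r}{r^{1+\alpha}}\,\lambda(\dif\theta).
\end{equation}
The spectral measure $\lambda$ is any symmetric measure with $\int\theta\theta^\top\lambda(\dif\theta)=I_m$, and $c_\alpha>0$ satisfies $|c_\alpha-1|\leq K_0(2-\alpha)$ for a fixed $K_0$. With this normalization $L$ converges in law to $B$ as $\alpha\uparrow2$. It covers cylindrical stable noise and, by \cite[Lemma 2.2]{DSX}, the rotationally symmetric process with characteristic exponent $|\xi|^\alpha/2$.

The speed of this convergence for the solutions tells us how well a heavy-tailed model is described by a Gaussian one. Deng, Schilling and Xu \cite{DSX} treated constant invertible $\sigma$, rotationally symmetric $L$ and dissipative $b\in C^3$. They proved that the Wasserstein-$1$ distance is $O(2-\alpha)$ uniformly in time, and that the Ornstein--Uhlenbeck process attains this order. The same order has since been obtained in total variation \cite{DLSX}, for uniformly elliptic $\sigma\in C^3$ \cite{JZ}, and for the heat kernels of equations with non-degenerate additive noise and H\"older drift \cite{LRW}. For the stochastic Burgers, Ginzburg--Landau and Navier--Stokes equations, convergence of the invariant measures has been shown without a rate; see \cite{Liu} and the account in \cite[Section 1.2]{LRW}.

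The quantitative results above rest on elliptic smoothing in all directions of a finite-dimensional space. Many models do not have this property: a kinetic equation is forced only through the velocity, and a fluid is stirred only at a few large scales. Our purpose is to find the rate when the noise is degenerate.

We use the following hypotheses, the second one only for large times.

\begin{hone}
There is a constant $K$ such that $|b(0)|+\|\sigma(0)\|\leq K$ and
\[
 |b(x)-b(y)|+\|\sigma(x)-\sigma(y)\|\leq K|x-y|\quad\text{for all }x,y\in\rd.
\]
\end{hone}

Under \textbf{(H1)} the two SDEs have unique strong solutions $X^x$ and $Y^y$.

\begin{htwo}
There are constants $C_1,C_2>0$ such that
\[
 W_1\left(\law(Y_t^x),\law(Y_t^y)\right)\leq C_1\eup^{-C_2t}|x-y|\quad\text{for all }x,y\in\rd,\ t\geq0.
\]
\end{htwo}

Hypothesis \textbf{(H2)} concerns only the Brownian equation. It holds in the setting of \cite{DSX} by \cite[Corollary 2]{Eb}, for a class of kinetic Langevin equations with non-convex potentials \cite{Sch}, and whenever $2\langle x-y,b(x)-b(y)\rangle+\|\sigma(x)-\sigma(y)\|_\HS^2\leq-c|x-y|^2$ with $c>0$.

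\begin{notation}
We write $\|\cdot\|$ for the operator norm, $\langle\cdot,\cdot\rangle_\HS$ for the Hilbert--Schmidt inner product, $\|\cdot\|_2$ for the norm of $L^2(\Pp)$, and $\mu(h)=\int h\,\dif\mu$. With $\Lip(1)$ the class of $1$-Lipschitz real functions,
\[
 W_1(\mu,\mu')=\sup_{h\in\Lip(1)}|\mu(h)-\mu'(h)|.
\]
A function is called \emph{smooth} if it is $C^\infty$ and each of its derivatives of order at least one is bounded. We fix $\alpha_0\in(1,2)$, always take $\alpha\in[\alpha_0,2)$, and put
\[
 \eps:=2-\alpha.
\]
The letters $c,C$ denote positive constants which can vary between occurrences. They may depend on $m,\alpha_0,K,K_0$, on a time horizon $T$ if one is fixed, and on $C_1,C_2$ if \textbf{(H2)} is assumed. They do not depend on $d$, $\alpha$ or $\lambda$. We make no attempt to track the dependence on $m$.
\end{notation}

\subsection{Main results}

Our first theorem gives the rate for all Lipschitz equations.

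\begin{theorem}\label{main1}
Assume \textup{\textbf{(H1)}}.
\begin{enumerate}
\item For every $T>0$, all $t\in[0,T]$ and all $x\in\rd$,
\[
 W_1\left(\law(X_t^x),\law(Y_t^x)\right)\leq C(1+|x|)(2-\alpha)\log\frac{\eup}{2-\alpha}.
\]
\item If \textup{\textbf{(H2)}} also holds, there is $\alpha_1\in[\alpha_0,2)$ such that for $\alpha\in[\alpha_1,2)$, all $t\geq0$ and all $x,y\in\rd$,
\[
 W_1\left(\law(X_t^x),\law(Y_t^y)\right)\leq C_1\eup^{-C_2t}|x-y|+C(1+|x|)(2-\alpha)\log\frac{\eup}{2-\alpha}.
\]
Moreover, \eqref{BMSDE} has a unique invariant probability measure $\mu_2$, \eqref{stableSDE} has at least one, and each such measure $\mu_\alpha$ satisfies
\[
 W_1(\mu_\alpha,\mu_2)\leq C(2-\alpha)\log\frac{\eup}{2-\alpha}.
\]
\end{enumerate}
\end{theorem}

This order is optimal. In Section \ref{s:lower} we give an equation with $d=2$, $m=1$ and smooth coefficients which satisfies \textbf{(H1)} and \textbf{(H2)}, and for which
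\[
 W_1(\mu_\alpha,\mu_2)\geq c(2-\alpha)\log\frac1{2-\alpha}\quad\text{for $\alpha$ close to $2$.}
\]

We deduce Theorem \ref{main1} from an estimate for general L\'evy noise.

\begin{theorem}\label{main2}
Assume \textup{\textbf{(H1)}}. In \eqref{stableSDE} let $L$ be any centred L\'evy process whose Gaussian covariance $\Sigma$ and L\'evy measure $\nu$ satisfy $\|\Sigma\|+\int(|z|^2\wedge|z|)\,\nu(\dif z)\leq K_1$. Put $\Sigma_\delta=\Sigma+\int_{|z|\leq\delta}zz^\top\nu(\dif z)$. Then for all $\delta\in(0,1]$, $t\in[0,1]$ and $x\in\rd$,
\[
 W_1\left(\law(X_t^x),\law(Y_t^x)\right)\leq C(1+|x|)\bigg(\sqrt\delta+\|\Sigma_\delta-I_m\|+\int_{|z|>\delta}(|z|^2\wedge|z|)\,\nu(\dif z)\bigg),
\]
where $C$ depends only on $m$, $K$ and $K_1$.
\end{theorem}

The essential feature is that the jumps of size between $\delta$ and $1$ contribute their variance. A synchronous coupling gives only the square root of this variance. We do not claim that the term $\sqrt\delta$ is optimal; any power of $\delta$ would do for Theorem \ref{main1}.

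For additive noise there is no logarithm. Thus the rate found in \cite{DSX} requires neither invertibility of $\sigma$, nor differentiability of $b$, nor rotational symmetry.

\begin{theorem}\label{main3}
Assume \textup{\textbf{(H1)}}, let $\sigma$ be constant and let $L$ be given by \eqref{levy}. Then $W_1(\law(X_t^x),\law(Y_t^x))\leq C(2-\alpha)$ for $t\in[0,T]$ and $x\in\rd$. If \textup{\textbf{(H2)}} also holds, then for all $\alpha\in[\alpha_0,2)$, $t\geq0$ and $x,y\in\rd$,
\[
 W_1\left(\law(X_t^x),\law(Y_t^y)\right)\leq C_1\eup^{-C_2t}|x-y|+C(2-\alpha),
\]
and $W_1(\mu_\alpha,\mu_2)\leq C(2-\alpha)$.
\end{theorem}

Our last result is infinite-dimensional. Let $H$ be the space of mean-zero functions in $L^2(\real^2/2\pi\mathbb Z^2)$, with norm $|\cdot|$, and let $(e_k)_{k\in\mathbb Z^2\setminus\{0\}}$ be its real Fourier basis, so that $e_k,e_{-k}$ are the sine and the cosine with wave vector $\pm k$. Write $\Kcal$ for the Biot--Savart operator and $\Bcal(v,w)=(\Kcal v)\cdot\nabla w$. For a viscosity $\kappa>0$, the Navier--Stokes equations in vorticity form are
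\begin{equation}\label{NS}
\begin{aligned}
 \dif X_t&=\left(\kappa\Delta X_t-\Bcal(X_t,X_t)\right)\dif t+\sigma\,\dif L_t,\\
 \dif Y_t&=\left(\kappa\Delta Y_t-\Bcal(Y_t,Y_t)\right)\dif t+\sigma\,\dif B_t.
\end{aligned}
\end{equation}
We take $\sigma z=\sum_{k\in\mathcal Z}q_kz_ke_k$ with $q_k=q_{-k}\neq0$. The set $\mathcal Z\subset\mathbb Z^2\setminus\{0\}$ has $m$ elements, is symmetric, generates the group $\mathbb Z^2$, and contains two vectors of different length. An example is $\mathcal Z=\{\pm(1,0),\pm(1,1)\}$. Hairer and Mattingly \cite{HM06} proved that $Y$ has a unique invariant probability measure $\mu_2$. Invariant probability measures for $X$ exist by the Krylov--Bogoliubov argument, cf.\ \cite{DXZ}; we do not need their uniqueness.

\begin{theorem}\label{main4}
Let $L$ be given by \eqref{levy}. There are $c,C>0$ and $\alpha_1<2$, depending only on $\kappa,\sigma,\alpha_0,K_0$, such that every invariant probability measure $\mu_\alpha$ of the first equation in \eqref{NS} satisfies
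\begin{alignat*}{2}
 W_1(\mu_\alpha,\mu_2)&\leq C(2-\alpha)&\quad&\text{if }\alpha\in[\alpha_0,2),\\
 W_1(\mu_\alpha,\mu_2)&\geq c(2-\alpha)&&\text{if }\alpha\in[\alpha_1,2).
\end{alignat*}
\end{theorem}

As in \cite{DSX}, we compare generators by Duhamel's principle. The difficulty is that $x\mapsto\Ee h(Y_t^x)$ may be no better than Lipschitz. A jump, however, moves the solution only along the range of $\sigma(x)$, and in these directions we can bound second differences. We replace a jump of size $r$ by a Girsanov shift of the Brownian motion lasting for a time $r^2$, and we express the error through the time increments of a bounded semimartingale.

Several ingredients have precedents. Girsanov shifts along the range of $\sigma$ underlie Bismut's formula and Krylov's quasiderivatives \cite{Kr}. Lemma \ref{timereg} is a version of J.~Zhang's $L^2$-regularity for backward SDEs \cite{Zh}. The Gaussian replacement of small jumps goes back to \cite{AR}, and Lemma \ref{small} follows Fournier \cite{Fo}. For additive noise we freeze the drift along its flow, as in \cite{DM}, and obtain a partial Schauder estimate in the spirit of \cite{DK}. Theorem \ref{main4} uses the spectral gap of Hairer and Mattingly \cite{HM08}.

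\subsection{Preliminaries}

For a L\'evy process $N$ in $\real^m$, let $X^{N,x}$ solve \eqref{stableSDE} with $N$ in place of $L$, and put $P^N_tf(x)=\Ee f(X_t^{N,x})$. We abbreviate $P_t=P_t^L$ and $Q_t=P_t^B$. Set
\[
 R_zf(x):=f(x+\sigma(x)z)-f(x)-\langle\nabla f(x),\sigma(x)z\rangle.
\]
If $N$ is centred, with Gaussian covariance $\Sigma$ and L\'evy measure $\pi$, the generator is
\[
 \Ascr^Nf=\langle\nabla f,b\rangle+\tfrac12\langle\nabla^2f,\sigma\Sigma\sigma^\top\rangle_\HS+\int R_zf\,\pi(\dif z).
\]
We compare two noises by the quantity
\[
 \Dscr(N,N'):=\sup_{t\in[0,1]}\,\sup_{x\in\rd}\frac{W_1\big(\law(X_t^{N,x}),\law(X_t^{N',x})\big)}{1+|x|},
\]
which satisfies the triangle inequality.

Assume \textbf{(H1)}, and let $(N,N')$ be a L\'evy process with $\|N_1\|_2+\|N_1'\|_2\leq C$. It\^o's isometry and Gronwall's inequality give, for $t\in[0,1]$,
\begin{align}
 \|X_t^{N,x}-x\|_2&\leq C(1+|x|)\sqrt t,\label{st1}\\
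 \|X_t^{N,x}-X_t^{N,y}\|_2&\leq C|x-y|,\label{st2}\\
 \|X_t^{N,x}-X_t^{N',x}\|_2&\leq C(1+|x|)\|N_1-N_1'\|_2.\label{st3}
\end{align}
In the same way, the Euler scheme with step $\tau$ has $L^2$-error at most $C(1+|x|)\sqrt\tau$, and $X_t^{N,x}$ is $L^2$-continuous under uniform perturbations of $b$ and $\sigma$. None of these constants depends on $d$. If $b,\sigma,h$ are smooth and $N$ has bounded jumps, then $P_t^Nh$ is smooth, uniformly in $t\in[0,1]$, and solves the Kolmogorov backward equation; see e.g.\ \cite{Ku}.

Finally, we need a central limit theorem in the quadratic Wasserstein distance $W_2$ \cite[Theorem 1]{Bo}. If $\xi_1,\dots,\xi_n$ are i.i.d.\ in $\real^m$, centred and with covariance $I_m$, then
\begin{equation}\label{clt}
 W_2\bigg(\law\Big(\frac{\xi_1+\dots+\xi_n}{\sqrt n}\Big),\law(B_1)\bigg)\leq C_m\Big(\frac{\Ee|\xi_1|^4}{n}\Big)^{1/2},
\end{equation}
where $C_m$ depends only on $m$.

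\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{s:main}

Hypothesis \textbf{(H1)} is in force throughout this section. The following lemma takes the place of the elliptic gradient estimates in \cite{DSX}. We prove it in Section \ref{s:key}.

\begin{lemma}\label{key}
Let $b$, $\sigma$ and $h\in\Lip(1)$ be smooth. Let $N=B+M$, where $M$ is a compensated compound Poisson process, independent of $B$, whose L\'evy measure $\pi$ is carried by $\{|z|\leq1\}$ and satisfies $\int|z|^2\pi(\dif z)\leq K_1$. Then for $t\in(0,1]$, $x\in\rd$ and $|z|\leq1$,
\[
 \int_0^t\Ee\big|(R_zP^N_{t-s}h)(X_s^{N,x})\big|\,\dif s\leq C(1+|x|)|z|^2,
\]
where $C$ depends only on $m$, $K$ and $K_1$.
\end{lemma}

In the next three lemmas $L$ is as in Theorem \ref{main2}, and constants may depend on $K_1$. Fix $\delta\in(0,1]$. Let $L^\delta$ be the centred L\'evy process formed by the Gaussian part of $L$ and its jumps of size at most $\delta$. Let $M$ be the compensated sum of the jumps with size in $(\delta,1]$, and let $\pi$ be its L\'evy measure. We take $B$ independent of $M$.

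\begin{lemma}\label{large}
We have $\Ee|X_t^x|\leq C(1+|x|)$ for $t\in[0,1]$, and
\[
 \Dscr(L,L^\delta+M)\leq Ca,\qquad a:=\int_{|z|>1}|z|\,\nu(\dif z).
\]
\end{lemma}

\begin{proof}
Removing from $L$ its jumps of size greater than $1$ leaves the process $N_t=L_t^\delta+M_t-t\int_{|z|>1}z\,\nu(\dif z)$. By \eqref{st3}, $\Dscr(N,L^\delta+M)\leq Ca$. The removed jumps arrive at the times of an independent Poisson process. Hence, for bounded measurable $f$,
\begin{equation}\label{perturb}
 P_tf=P_t^Nf+\int_0^tP_sJP^N_{t-s}f\,\dif s,
\end{equation}
where $Jg(y)=\int_{|z|>1}[g(y+\sigma(y)z)-g(y)]\,\nu(\dif z)$.

Take $f(y)=|y|\wedge R$. By \eqref{st2},
\[
 |JP_s^Nf(y)|\leq\int_{|z|>1}\min\{C(1+|y|)|z|,R\}\,\nu(\dif z)\leq Ca(1+f(y)).
\]
Now \eqref{st1}, \eqref{perturb} and Gronwall's inequality give $P_tf(x)\leq C(1+|x|)$, and $R\to\infty$ yields the moment bound. For any bounded $f\in\Lip(1)$ we have $|JP_s^Nf(y)|\leq Ca(1+|y|)$, so \eqref{perturb} and the moment bound show that $\Dscr(L,N)\leq Ca$.
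\end{proof}

\begin{lemma}\label{small}
If $\|\Sigma_\delta-I_m\|\leq\frac12$, then $\Dscr(L^\delta+M,\Sigma_\delta^{1/2}B+M)\leq C\sqrt\delta$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{incr}
 W_2\big(\law(L_\tau^\delta),\law(\Sigma_\delta^{1/2}B_\tau)\big)\leq C\delta\quad\text{for all }\tau>0.
\end{equation}
For $\tau\leq\delta^2$ both variables have $L^2$-norm at most $C\delta$. For $\tau>\delta^2$, split $L_\tau^\delta$ into $\lfloor\tau/\delta^2\rfloor$ increments of equal length $s\in[\delta^2,2\delta^2]$. They have covariance $s\Sigma_\delta$ and fourth moment at most $C(s^2+s\delta^2)\leq Cs^2$. By \eqref{clt} the left side of \eqref{incr} is at most $C\sqrt s\leq C\delta$.

Let $n=\lceil1/\delta\rceil$ and $\tau=t/n$. Consider the Euler schemes $\bar X_k$, $\bar X_k'$ with step $\tau$ for the two noises, both started at $x$. Use the same increments of $M$, and couple the remaining increments by \eqref{incr}, independently from step to step and independently of $M$. All increments are centred, so
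\[
 \Ee|\bar X_{k+1}-\bar X_{k+1}'|^2\leq(1+C\tau)\,\Ee|\bar X_k-\bar X_k'|^2+C(1+|x|)^2\delta^2.
\]
Thus $\|\bar X_n-\bar X_n'\|_2\leq C(1+|x|)\delta\sqrt n\leq C(1+|x|)\sqrt\delta$. Since $\tau\leq\delta$, the errors of the two schemes obey the same bound.
\end{proof}

\begin{lemma}\label{middle}
We have $\Dscr(B+M,B)\leq C\int|z|^2\,\pi(\dif z)$.
\end{lemma}

\begin{proof}
By mollification we may assume that $b$, $\sigma$ and the test function $h\in\Lip(1)$ are smooth. For $\vartheta\in[0,1]$ let $M^\vartheta$ be a compensated compound Poisson process with L\'evy measure $\vartheta\pi$, independent of $B$. Denote by $X^\vartheta$ and $P^\vartheta_t$ the solution started at $x$ and the semigroup for the noise $B+M^\vartheta$. It\^o's formula for $P^\vartheta_{t-s}h(X_s^{\vartheta'})$ gives
\[
 P_t^{\vartheta'}h(x)-P_t^\vartheta h(x)=(\vartheta'-\vartheta)\int\!\!\int_0^t\Ee\big[(R_zP^\vartheta_{t-s}h)(X_s^{\vartheta'})\big]\,\dif s\,\pi(\dif z).
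\]
The functions $R_zP_{t-s}^\vartheta h$ are continuous and of linear growth, uniformly in $z$ and $s$. By \eqref{st3}, $\law(X_s^{\vartheta'})\to\law(X_s^\vartheta)$ in $W_2$ as $\vartheta'\to\vartheta$. Therefore $P_t^\vartheta h(x)$ is differentiable in $\vartheta$, and Lemma \ref{key} shows that
\begin{align*}
 |\partial_\vartheta P_t^\vartheta h(x)|
 &\leq\int\!\!\int_0^t\Ee\big|(R_zP^\vartheta_{t-s}h)(X_s^\vartheta)\big|\,\dif s\,\pi(\dif z)\\
 &\leq C(1+|x|)\int|z|^2\,\pi(\dif z).
\end{align*}
Integrate over $\vartheta\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\|\Sigma_\delta-I_m\|>\frac12$, the moment bounds in \eqref{st1} and Lemma \ref{large} suffice. Otherwise we pass from $L$ to $L^\delta+M$, then to $\Sigma_\delta^{1/2}B+M$, then to $B+M$, and finally to $B$. By \eqref{st3} the third step costs at most $C\|\Sigma_\delta^{1/2}-I_m\|\leq C\|\Sigma_\delta-I_m\|$. The other three steps are Lemmas \ref{large}--\ref{middle}.
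\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(1) The measure $\lambda$ has mass $m$. For the L\'evy measure \eqref{levy} we therefore have
\[
 \Sigma_\delta=c_\alpha\delta^\eps I_m,\qquad
 \int_{|z|>\delta}(|z|^2\wedge|z|)\,\nu(\dif z)=c_\alpha m\Big(1-\delta^\eps+\frac\eps{\alpha-1}\Big).
\]
Take $\delta=\eps^2$, so that $1-\delta^\eps\leq2\eps\log(1/\eps)$. Theorem \ref{main2} gives $\Dscr(L,B)\leq C\rho$ with $\rho:=\eps\log(\eup/\eps)$.

For $t>0$ put $t_k=k\wedge t$. Then
\[
 P_th-Q_th=\sum_{0\leq k<t}P_{t_k}\left(P_{t_{k+1}-t_k}-Q_{t_{k+1}-t_k}\right)Q_{t-t_{k+1}}h.
\]
If $\ell(s)$ is the largest Lipschitz constant of $Q_sh$ for $h\in\Lip(1)$, it follows that
\begin{equation}\label{tele}
 W_1\left(\law(X_t^x),\law(Y_t^x)\right)\leq C\rho\sum_{0\leq k<t}\left(1+\Ee|X_k^x|\right)\ell(t-t_{k+1}).
\end{equation}
On a bounded time interval we iterate \eqref{st2} and the moment bound of Lemma \ref{large}. This proves a).

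\medskip\noindent
(2) Under \textbf{(H2)}, $\ell(s)\leq C_1\eup^{-C_2s}$. Choose $T$ with $C_1\eup^{-C_2T}\leq\frac14$. Then $\Ee|Y_T^x|\leq\frac14|x|+C$. By a), for $\alpha$ close enough to $2$,
\[
 \Ee|X_T^x|\leq\Ee|Y_T^x|+C(1+|x|)\rho\leq\tfrac12|x|+C.
\]
Hence $\Ee|X_{nT}^x|\leq2^{-n}|x|+C$ and $\sup_t\Ee|X_t^x|\leq C(1+|x|)$. The first estimate in b) now follows from \eqref{tele}, \textbf{(H2)} and the triangle inequality.

Both semigroups preserve bounded continuous functions, so the moment bounds and the Krylov--Bogoliubov theorem provide invariant probability measures. For any such $\mu_\alpha$, Jensen's inequality gives
\[
 \mu_\alpha(|\cdot|\wedge R)\leq\int\big[(2^{-n}|x|+C)\wedge R\big]\,\mu_\alpha(\dif x).
\]
Letting $n\to\infty$ and then $R\to\infty$, we obtain
\begin{equation}\label{invmom}
 \mu_\alpha(|\cdot|)\leq C.
\end{equation}
The same holds for \eqref{BMSDE}, whose invariant measure is then unique by \textbf{(H2)}. Finally, integrate the first estimate in b) against $\mu_\alpha(\dif x)\mu_2(\dif y)$ and let $t\to\infty$.
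\end{proof}

\section{Proof of Lemma \ref{key}}\label{s:key}

In this section we write $X^y=X^{N,y}$ and $u_s=P^N_{t-s}h$. Thus $(\partial_s+\Ascr^N)u_s=0$, and $|\nabla u_s|\leq C$ by \eqref{st2}. Smoothness serves only to justify the calculations: no derivative of $b,\sigma,h$ beyond the first enters the constants.

\subsection{Time regularity of the gradient}

\begin{lemma}\label{timereg}
Let $Z_s=\nabla u_s(X_s^x)$. For $0<r\leq t$,
\[
 \int_0^{t-r}\Ee|Z_{s+r}-Z_s|^2\,\dif s\leq Cr.
\]
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_m$ be the columns of $\sigma$, and put
\[
 \Gamma_s:=\sum_{k=1}^m|\nabla^2u_s\,\sigma_k|^2+\int|\nabla u_s(\cdot+\sigma z)-\nabla u_s|^2\,\pi(\dif z).
\]
Differentiating the backward equation gives $(\partial_s+\Ascr^N)\nabla u_s=-\Xi_s$, where for $v\in\rd$
\begin{align*}
 \langle\Xi_s,v\rangle={}&\langle\nabla u_s,\nabla_vb\rangle+\sum_{k=1}^m\langle\nabla^2u_s\,\sigma_k,\nabla_v\sigma_k\rangle\\
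 &+\int\langle\nabla u_s(\cdot+\sigma z)-\nabla u_s,(\nabla_v\sigma)z\rangle\,\pi(\dif z).
\end{align*}
By the Cauchy--Schwarz inequality, $|\Xi_s|\leq C(1+\Gamma_s^{1/2})$.

From now on $\Gamma_s$ and $\Xi_s$ are evaluated at $X_s^x$. By It\^o's formula, $Z_s+\int_0^s\Xi_{s'}\,\dif s'$ is a square integrable martingale, and the trace of its predictable bracket is $\int_0^s\Gamma_{s'}\,\dif s'$. Since $|Z_s|\leq C$,
\[
 \Ee\int_0^t\Gamma_s\,\dif s=\Ee|Z_t|^2-|Z_0|^2+2\,\Ee\int_0^t\langle Z_s,\Xi_s\rangle\,\dif s\leq C+\frac12\,\Ee\int_0^t\Gamma_s\,\dif s.
\]
The left side is finite by smoothness, so it is at most $C$. Moreover,
\[
 \Ee|Z_{s+r}-Z_s|^2\leq C\,\Ee\int_s^{s+r}(1+\Gamma_{s'})\,\dif s'.
\]
Integration in $s$ finishes the proof.
\end{proof}

\subsection{Replacing a jump by a drift}

\begin{lemma}\label{trade}
Let $0<|z|\leq1$, $\tau=|z|^2$, $0\leq s\leq t-\tau$ and $y\in\rd$. Then
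\[
 |R_zu_s(y)|\leq C(1+|y|)\bigg(|z|^2+\frac{|z|}\tau\int_0^\tau\|\nabla u_{s+r}(X_r^y)-\nabla u_s(y)\|_2\,\dif r\bigg).
\]
\end{lemma}

\begin{proof}
Put $y'=y+\sigma(y)z$, and let $\tilde X$ solve
\[
 \dif\tilde X_r=\big(b(\tilde X_r)+\tau^{-1}\sigma(\tilde X_r)z\big)\,\dif r+\sigma(\tilde X_{r-})\,\dif N_r,\qquad\tilde X_0=y,
\]
on $[0,\tau]$. Since $\tau(|z|/\tau)^2=1$, the Cauchy--Schwarz inequality and It\^o's isometry give
\[
 \|\tilde X_r-y\|_2^2\leq C(1+|y|)^2\tau+C\int_0^r\|\tilde X_{r'}-y\|_2^2\,\dif r'.
\]
With Gronwall's inequality and \eqref{st1} we get, for $r\leq\tau$,
\begin{equation}\label{near}
 \|\tilde X_r-y\|_2+\|X_r^{y'}-y\|_2+\|X_r^y-y\|_2\leq C(1+|y|)|z|.
\end{equation}
Now
\begin{align*}
 \tilde X_\tau-y'-\sigma(y)N_\tau={}&\int_0^\tau b(\tilde X_r)\,\dif r+\frac1\tau\int_0^\tau\big(\sigma(\tilde X_r)-\sigma(y)\big)z\,\dif r\\
 &+\int_0^\tau\big(\sigma(\tilde X_{r-})-\sigma(y)\big)\,\dif N_r,
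\end{align*}
and by \eqref{near} each term has $L^2$-norm at most $C(1+|y|)|z|^2$. The same identity without the middle term holds for $X^{y'}$. Hence $\|\tilde X_\tau-X_\tau^{y'}\|_2\leq C(1+|y|)|z|^2$. As $u_s(y')=\Ee u_{s+\tau}(X_\tau^{y'})$ and $|\nabla u_{s+\tau}|\leq C$, we obtain
\begin{equation}\label{swap}
 |u_s(y')-\Ee u_{s+\tau}(\tilde X_\tau)|\leq C(1+|y|)|z|^2.
\end{equation}

By Girsanov's theorem, $\tilde X$ has the law of $X^y$ under $G\cdot\Pp$, where
\[
 G=\exp\left(\tau^{-1}\langle z,B_\tau\rangle-\tfrac12\right),\qquad\Ee G=1,\quad\Ee G^2=\eup.
\]
Set $\zeta_s=\langle\nabla u_s,\sigma z\rangle$. It\^o's formula and the backward equation yield
\begin{align*}
 \Ee u_{s+\tau}(\tilde X_\tau)-u_s(y)-\zeta_s(y)
 &=\frac1\tau\int_0^\tau\Ee\big[\zeta_{s+r}(\tilde X_r)-\zeta_s(y)\big]\,\dif r\\
 &=\frac1\tau\int_0^\tau\Ee\big[G\,\big(\zeta_{s+r}(X_r^y)-\zeta_s(y)\big)\big]\,\dif r.
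\end{align*}
Furthermore,
\[
 |\zeta_{s+r}(X_r^y)-\zeta_s(y)|\leq C(1+|y|)|z|\,|\nabla u_{s+r}(X_r^y)-\nabla u_s(y)|+C|z|\,|X_r^y-y|.
\]
Since $R_zu_s(y)=u_s(y')-u_s(y)-\zeta_s(y)$, the claim follows from the Cauchy--Schwarz inequality, \eqref{near} and \eqref{swap}.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

Let $z\neq0$ and $\tau=|z|^2$. We always have $|R_zu_s(y)|\leq C(1+|y|)|z|$, so the times $s>t-\tau$ contribute at most $C(1+|x|)|z|^3$. If $\tau<t$, we apply Lemma \ref{trade} with $y=X_s^x$ to the remaining times. The Markov property, the Cauchy--Schwarz inequality and \eqref{st1} give
\begin{align*}
 &\int_0^{t-\tau}\Ee|R_zu_s(X_s^x)|\,\dif s\\
 &\qquad\leq C(1+|x|)\bigg(|z|^2+\frac{|z|}\tau\int_0^\tau\Big(\int_0^{t-\tau}\Ee|Z_{s+r}-Z_s|^2\,\dif s\Big)^{1/2}\dif r\bigg).
\end{align*}
By Lemma \ref{timereg} the square root is at most $C\sqrt\tau=C|z|$. This proves Lemma \ref{key}.\qed

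\section{Proof of Theorem \ref{main3}}

From now on $L$ is again the stable process \eqref{levy}. For constant $\sigma$ we can compare the generators pointwise. We state the estimate in a form which also applies to the Navier--Stokes equations. Put $\omega(t)=t^{-1/2}\log(\eup/t)$; this function is integrable on $(0,1]$.

\begin{lemma}\label{additive}
Let $\sigma$ be constant, and let $b$ and $h$ be smooth. Fix $x\in\rd$ and $t\in(0,1]$, and let $\Phi$ solve $\dot\Phi_s=b(\Phi_s)$, $\Phi_0=x$. Suppose that for all $a\in\real^m$ and $s\in[0,t]$,
\begin{align*}
 |h(\Phi_t+\sigma a)-h(\Phi_t)|&\leq M_0|a|\,\eup^{|a|^2/16},\\
 |\langle b(\Phi_s+\sigma a)-b(\Phi_s),\nabla Q_{t-s}h(\Phi_s+\sigma a)\rangle|&\leq M_1|a|\,\eup^{|a|^2/16}.
\end{align*}
Then for every $\varrho\in(0,1]$,
\begin{align*}
 &\bigg|\int_{|z|\leq\varrho}R_zQ_th(x)\,\nu(\dif z)-\frac12\langle\nabla^2Q_th(x),\sigma\sigma^\top\rangle_\HS\bigg|\\
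 &\qquad\leq C\eps\log\frac\eup\varrho\,\big(M_0\,\omega(t)+M_1\big),
\end{align*}
where $C$ depends only on $m$ and $K_0$.
\end{lemma}

\begin{proof}
The expression to be estimated is $\mathscr Ev$, where $v(z)=Q_th(x+\sigma z)$ and
\[
 \mathscr Ev:=\int_{|z|\leq\varrho}\big[v(z)-v(0)-\langle\nabla v(0),z\rangle\big]\,\nu(\dif z)-\tfrac12\Delta v(0).
\]
Let $f(a)$ and $g_s(a)$ be the two functions whose absolute values appear in the hypothesis, and let $S_sg(z)=\Ee g(z+B_s)$ be the heat semigroup on $\real^m$. It\^o's formula for $Q_{t-s}h(\Phi_s+\sigma(z+B_s))$ shows that
\begin{equation}\label{frozen}
 v=h(\Phi_t)+S_tf+\int_0^tS_sg_s\,\dif s.
\end{equation}
By smoothness we may apply $\mathscr E$ under the integral. It is therefore enough to prove that $|g(a)|\leq|a|\eup^{|a|^2/16}$ implies
\begin{equation}\label{heat}
 |\mathscr ES_sg|\leq C\eps\log(\eup/\varrho)\,\omega(s),\qquad s\in(0,1].
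\end{equation}

Differentiating the Gaussian kernel, we find for $|z|\leq1$ and $k=0,\dots,3$ that
\[
 |\nabla^kS_sg(z)|\leq Cs^{-k/2}\|g(z+B_s)\|_2\leq Cs^{-k/2}(|z|+\sqrt s).
\]
Consequently $S_sg(z)$ differs from its second order Taylor polynomial at $0$ by at most $C|z|^2s^{-1/2}\min\{1,|z|/\sqrt s\}$. Indeed, for $|z|\leq\sqrt s$ we use the bound with $k=3$, and for $|z|>\sqrt s$ we estimate each term separately. The $\nu$-integral of this difference over $\{|z|\leq1\}$ is at most
\[
 C\eps s^{-1/2}\int_0^1\min\{1,r/\sqrt s\}\,\frac{\dif r}r\leq C\eps\,\omega(s).
\]
The remaining part of $\mathscr ES_sg$ equals $\frac12(c_\alpha\varrho^\eps-1)\Delta S_sg(0)$. Since $|c_\alpha\varrho^\eps-1|\leq C\eps\log(\eup/\varrho)$ and $|\Delta S_sg(0)|\leq Cs^{-1/2}$, we obtain \eqref{heat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For additive noise, a uniform perturbation of $b$ changes the solutions by a uniformly small amount. So we may take $b$ and $h\in\Lip(1)$ smooth. By \textbf{(H1)} and \eqref{st2}, Lemma \ref{additive} applies with $M_0,M_1\leq C$ for every $x$. Use it with $\varrho=1$. The jumps with $|z|>1$ contribute at most $C\int_{|z|>1}|z|\,\nu(\dif z)\leq C\eps$. Hence $|(\Ascr^L-\Ascr^B)Q_sh|\leq C\eps\,\omega(s)$ everywhere, and for $t\leq1$
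\[
 |P_th-Q_th|=\bigg|\int_0^tP_{t-s}(\Ascr^L-\Ascr^B)Q_sh\,\dif s\bigg|\leq C\eps.
\]
We conclude as in the proof of Theorem \ref{main1}. Now \eqref{tele} holds with $\rho=\eps$ and without the factor $1+\Ee|X_k^x|$. Moreover $\Ee|X_T^x|\leq\Ee|Y_T^x|+C$, so no further restriction on $\alpha$ is needed.
\end{proof}

\section{Proof of Theorem \ref{main4}}

In this section $P_t$ and $Q_t$ are the semigroups of \eqref{NS}, and constants may depend on $\kappa$ and $\sigma$. We write $\|w\|_{H^j}=|(-\Delta)^{j/2}w|$, so that $|w|\leq\|w\|_{H^1}$, and $\jb w=(1+|w|^2)^{1/2}$. For Fr\'echet differentiable $\varphi:H\to\real$ put
\[
 [\varphi]_\eta:=\sup_{w\in H}\eup^{-\eta|w|^2}\big(|\varphi(w)|+|\nabla\varphi(w)|\big).
\]
The spectral gap theorem of Hairer and Mattingly \cite{HM08} states that for every sufficiently small $\eta>0$ there are $C,\gamma>0$ such that
\begin{equation}\label{gap}
 [Q_t\varphi-\mu_2(\varphi)]_\eta\leq C\eup^{-\gamma t}[\varphi]_\eta,\qquad t\geq0.
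\end{equation}
The weight $\eup^{\eta|w|^2}$ is too large to be integrated against a heavy-tailed law. We shall therefore stop $X$ at its first jump above a state-dependent threshold, and work with the Lyapunov functions
\[
 V(w):=\eup^{3\eta|w|^2},\qquad\Psi_{\delta,p}(w):=\min\{\delta V(w),\jb w^p\}.
\]
Let $\Omega_*$ be the event that $L$ has a jump of size greater than $1$ during $[0,1]$.

\begin{lemma}\label{NSlemma}
For every sufficiently small $\eta>0$ and every $p\in[1,\alpha_0)$ there are $C$ and $q\in(0,1)$ with the following properties.
\begin{enumerate}
\item For $\delta\in[\eps,1]$,
\[
 P_1\jb\cdot^p\leq q\jb\cdot^p+C,\qquad P_1\Psi_{\delta,p}\leq q\Psi_{\delta,p}+C\delta.
\]
The same inequalities hold for $Q_1$ and all $\delta\in(0,1]$.
\item If $\varphi$ has at most linear growth, $[\varphi]_\eta\leq1$ and $\varphi\geq-\jb\cdot$, then for $x\in H$
\[
 P_1\varphi(x)-Q_1\varphi(x)\geq\Ee[\varphi^+(X_1^x);\Omega_*]-C\eps V(x).
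\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) \emph{Reduction to finite dimensions.} Let $\Pi_n$ be the projection onto $H_n=\operatorname{span}\{e_k:|k|\leq n\}$, with $n$ so large that $H_n$ contains the range of $\sigma$. Let $\chi:[0,\infty)\to[0,1]$ be a $C^\infty$ function with $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\leq2$. Choose $R_n\geq n$ such that
\begin{equation}\label{Rn}
 |\Pi_n\Bcal(w,w)|\leq\tfrac14\kappa\eta R_n|w|^2\quad\text{on }H_n,
\end{equation}
and define on $H_n$ the smooth drift
\[
 b(w)=\kappa\Delta w-\chi(|w|/R_n)\,\Pi_n\Bcal(w,w).
\]
It satisfies $\langle b(w),w\rangle=-\kappa\|w\|_{H^1}^2$.

After subtraction of the noise, \eqref{NS} is solved path by path, and its Galerkin approximations are bounded and converge in $H$; cf.\ \cite[Chapter 2]{KS}. On each path the cut-off is therefore inactive for large $n$. So the solutions with drift $b$ started at $\Pi_nx$ converge almost surely, at time $1$, to $X_1^x$ and $Y_1^x$.

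Below we prove a) and b) for these finite-dimensional systems, with constants independent of $n$. Then a) passes to the limit by Fatou's lemma. Part b) does so as well, because a) with some $p>1$ gives uniform integrability. In b) we may also assume that $\varphi$ is smooth. Indeed, cutting off and mollifying on $H_n$ preserves the hypotheses up to a constant factor.

\medskip\noindent
(2) \emph{Lyapunov estimates.} The gradient of $\jb\cdot^p$ is Lipschitz and $(p-1)$-H\"older (bounded if $p=1$), so $|R_z\jb\cdot^p|\leq C(|z|^2\wedge|z|^p)$. Hence $\Ascr^L\jb\cdot^p\leq C-\kappa\jb\cdot^p$, and
\begin{equation}\label{polymom}
 P_t\jb\cdot^p\leq\eup^{-\kappa t}\jb\cdot^p+C.
\end{equation}

Let $\tau:=\inf\{s>0:|\Delta L_s|>1/\jb{X_{s-}}\}$. By It\^o's formula and the symmetry of $\nu$, the process $f(X_t)\I_{\{t<\tau\}}-\int_0^{t\wedge\tau}\Ascr^\circ f(X_s)\,\dif s$ is a local martingale for $f\in C^2$, where
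\[
 \Ascr^\circ f(w)=\langle\nabla f(w),b(w)\rangle+\int_{|z|\leq1/\jb w}R_zf(w)\,\nu(\dif z)-\nu\big(|z|>1/\jb w\big)f(w).
\]
Put $V_\beta(w)=\eup^{\beta|w|^2}$ with $\beta\leq1$. For $|z|\leq1/\jb w$ we have $|w+\sigma z|^2\leq|w|^2+C$, and so $|R_zV_\beta(w)|\leq C(\beta+\beta^2|w|^2)|z|^2V_\beta(w)$. It follows that for all sufficiently small $\beta$,
\begin{equation}\label{lyap}
 \Ascr^\circ V_\beta(w)\leq\beta\big(C-\kappa\|w\|_{H^1}^2\big)V_\beta(w).
\end{equation}
We take $\eta$ so small that \eqref{lyap} holds for $\beta\leq3\eta$ and that $2\eta\|\sigma\|^2\leq\frac1{32}$. Then $\Ascr^\circ V\leq C-V-c(1+\|w\|_{H^1}^2)V$. Localization and Fatou's lemma give
\begin{equation}\label{expmom}
\begin{gathered}
 \Ee[V(X_t^x);t<\tau]\leq\eup^{-t}V(x)+C,\\
 \Ee\int_0^{1\wedge\tau}\big(1+\|X_s^x\|_{H^1}^2\big)V(X_s^x)\,\dif s\leq CV(x).
\end{gathered}
\end{equation}
The estimates \eqref{polymom}--\eqref{expmom} also hold for $Y$, with $\tau=\infty$ and $\Ascr^B$ in place of $\Ascr^\circ$.

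By \eqref{levy}, $\int_{|z|>1/\jb w}\jb{w+\sigma z}^p\,\nu(\dif z)\leq C\eps\jb w^4$. The strong Markov property, \eqref{polymom} and the compensation formula now yield
\begin{equation}\label{after}
\begin{aligned}
 \Ee[\jb{X_1^x}^p;\tau\leq1]&\leq C\,\Ee[\jb{X_\tau^x}^p;\tau\leq1]\\
 &\leq C\eps\,\Ee\int_0^{1\wedge\tau}\jb{X_s^x}^4\,\dif s\leq\eps\big(\tfrac1{10}V(x)+C\big).
\end{aligned}
\end{equation}
The last step uses \eqref{expmom} and the bound $\jb\cdot^4\leq\vartheta V+C_\vartheta$, valid for every $\vartheta>0$.

\medskip\noindent
(3) \emph{Proof of} a). Let $q=\frac12(1+\eup^{-\kappa})$. The first inequality is contained in \eqref{polymom}. For the second, use $\Psi_{\delta,p}\leq\delta V$ on $\{\tau>1\}$ and $\Psi_{\delta,p}\leq\jb\cdot^p$ on $\{\tau\leq1\}$. Since $\eps\leq\delta$, \eqref{expmom} and \eqref{after} give
\[
 P_1\Psi_{\delta,p}(x)\leq\tfrac12\delta V(x)+C\delta.
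\]
By \eqref{polymom} we also have $P_1\Psi_{\delta,p}(x)\leq q\jb x^p$ outside a fixed ball. There the claim follows by taking the smaller of the two bounds. Inside the ball, the first bound is at most $C\delta$. For $Q_1$ the term \eqref{after} is absent, so any $\delta\in(0,1]$ is allowed.

\medskip\noindent
(4) \emph{Gradient estimate.} We have $\langle\Bcal(w,\xi),\xi\rangle=0$ and $\|\Kcal\xi\|_{L^\infty}\leq C|\xi|^{1/2}\|\xi\|_{H^1}^{1/2}$. By Young's inequality,
\[
 |\langle\Bcal(\xi,w),\xi\rangle|\leq\kappa\|\xi\|_{H^1}^2+C\|w\|_{H^1}^{4/3}|\xi|^2.
\]
Using \eqref{Rn} for the derivative of the cut-off, we find
\[
 \langle\nabla_\xi b(w),\xi\rangle\leq\big(\kappa\eta\|w\|_{H^1}^2+C\big)|\xi|^2.
\]
So for $t\leq1$ the Jacobian of $w\mapsto Y_t^w$ has norm at most $C\exp(\kappa\eta\int_0^t\|Y_s^w\|_{H^1}^2\,\dif s)$. By \eqref{lyap}, the process $V_\eta(Y_t^w)\exp(\kappa\eta\int_0^t\|Y_s^w\|_{H^1}^2\,\dif s-C\eta t)$ is a supermartingale. Therefore
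\begin{equation}\label{NSgrad}
 [Q_t\varphi]_\eta\leq C,\qquad t\in[0,1].
\end{equation}

\medskip\noindent
(5) \emph{Proof of} b). Let $\Phi$ be the flow of $b$ started at $w\in H_n$. Then $|\Phi_s|\leq|w|$ and $2\kappa\int_0^\infty\|\Phi_s\|_{H^1}^2\,\dif s\leq|w|^2$. Integration by parts and Ladyzhenskaya's inequality give $|\langle\Bcal(\Phi,\Phi),\Delta\Phi\rangle|\leq C|\Phi|\,\|\Phi\|_{H^1}\|\Phi\|_{H^2}$. Hence $\frac{\dif}{\dif s}\|\Phi_s\|_{H^1}^2\leq C|w|^2\|\Phi_s\|_{H^1}^2$, and by integrating the right side we get
\[
 \|\Phi_s\|_{H^1}^2\leq\|w\|_{H^1}^2+C|w|^4.
\]
The range of $\sigma$ is a fixed finite-dimensional space of trigonometric polynomials. Expanding $\Bcal$ and using \eqref{Rn}, we see that
\[
 |b(\Phi_s+\sigma a)-b(\Phi_s)|\leq C|a|\big(1+|a|+\|w\|_{H^1}+|w|^2\big).
\]
By \eqref{NSgrad} and the choice of $\eta$, Lemma \ref{additive} applies to $\varphi$ at the point $w$ with
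\[
 M_0=C\eup^{2\eta|w|^2},\qquad M_1=C\big(1+\|w\|_{H^1}+|w|^2\big)\eup^{2\eta|w|^2}.
\]
Take $\varrho=1/\jb w$, and note that $\nu(|z|>\varrho)\leq C\eps\jb w^2$. After absorbing powers of $\jb w$ into the exponential, we obtain for $t\in(0,1]$
\[
 |(\Ascr^\circ-\Ascr^B)Q_t\varphi(w)|\leq C\eps\big(\omega(t)+\|w\|_{H^1}\big)V(w).
\]
Apply It\^o's formula to $Q_{1-s}\varphi(X_s^x)\I_{\{s<\tau\}}$. With the two bounds in \eqref{expmom} this gives
\begin{align*}
 \big|\Ee[\varphi(X_1^x);\tau>1]-Q_1\varphi(x)\big|
 &\leq\Ee\int_0^{1\wedge\tau}\big|(\Ascr^\circ-\Ascr^B)Q_{1-s}\varphi(X_s^x)\big|\,\dif s\\
 &\leq C\eps V(x).
\end{align*}
Finally, $\Omega_*\subset\{\tau\leq1\}$ and $\varphi\geq\varphi^+-\jb\cdot$. So \eqref{after} implies
\[
 \Ee[\varphi(X_1^x);\tau\leq1]\geq\Ee[\varphi^+(X_1^x);\Omega_*]-C\eps V(x).
\]
The last two estimates prove b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
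Fix $\eta$ such that \eqref{gap} and Lemma \ref{NSlemma} hold, and let $p=(1+\alpha_0)/2$. By Lemma \ref{NSlemma}\,a) and the argument for \eqref{invmom}, we have $\mu_\alpha(\jb\cdot^p)+\mu_2(\jb\cdot^p)\leq C$. Integrating the second inequality in a) against $\mu_\alpha$ then gives
\begin{equation}\label{Psi}
 \mu_\alpha(\Psi_{\eps,1})\leq\mu_\alpha(\Psi_{\eps,p})\leq C\eps.
\end{equation}

\medskip\noindent
(1) \emph{Upper bound.} It is enough to consider Fr\'echet differentiable $h\in\Lip(1)$ with $h(0)=0$, since any $h\in\Lip(1)$ is a pointwise limit of mollifications of $h\circ\Pi_n$. Put $\varphi_k=Q_kh-\mu_2(h)$. By \eqref{gap} and the moment bound for $Q_k$,
\[
 |\varphi_k|\leq C\Psi_{\delta,1}\quad\text{with }\delta=\eup^{-\gamma k}.
\]
Applying $Q_l$ and Lemma \ref{NSlemma}\,a), we get $|\varphi_{k+l}|\leq C(q^l\jb\cdot+\eup^{-\gamma k})$. With $l\in\{k,k+1\}$ it follows that, for some $\gamma_1\in(0,\gamma]$,
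\begin{equation}\label{decay}
 [\varphi_k]_\eta\leq C\eup^{-\gamma_1k},\qquad|\varphi_k|\leq C\eup^{-\gamma_1k}\jb\cdot.
\end{equation}
In particular $\mu_\alpha(\varphi_k)\to0$. Since $Q_1\varphi_k=\varphi_{k+1}$ and $\mu_\alpha$ is $P_1$-invariant,
\begin{equation}\label{series}
 \mu_\alpha(h)-\mu_2(h)=\sum_{k=0}^\infty\mu_\alpha(P_1\varphi_k-Q_1\varphi_k).
\end{equation}
From \eqref{decay} and the moment bounds,
\begin{equation}\label{trivial}
 |P_1\varphi_k-Q_1\varphi_k|\leq C\eup^{-\gamma_1k}\jb\cdot.
\end{equation}
Lemma \ref{NSlemma}\,b), applied to multiples of $\pm\varphi_k$, bounds the same quantity by $C\eup^{-\gamma_1k}\eps V$. So it is at most $C\eup^{-\gamma_1k}\Psi_{\eps,1}$. Now \eqref{Psi} and \eqref{series} give $|\mu_\alpha(h)-\mu_2(h)|\leq C\eps$.

\medskip\noindent
(2) \emph{Lower bound.} Let $R$ be large; the constants below do not depend on it. Choose a differentiable $h\in\Lip(1)$ with values in $[0,1]$, equal to $0$ for $|w|\leq R$ and to $1$ for $|w|\geq R+2$. Then $[h]_\eta\leq2\eup^{-\eta R^2}$, so \eqref{gap} gives
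\[
 [\varphi_k]_\eta\leq C\eup^{-\eta R^2}\eup^{-\gamma k},\qquad
 \varphi_k\geq-\mu_2(h)=\varphi_0(0)\geq-C\eup^{-\eta R^2}.
\]
Hence $\varphi_k\geq-C\eup^{-\eta R^2}\Psi_{\delta,1}$ with $\delta=\eup^{-\gamma k}$. The argument which led to \eqref{decay} shows that $\varphi_k\geq-C\eup^{-\eta R^2}\eup^{-\gamma_1k}\jb\cdot$.

Let $D=\{\eps V\leq\jb\cdot^p\}$. In \eqref{series} we use Lemma \ref{NSlemma}\,b) on $D$ and \eqref{trivial} on $D^c$, and we keep the positive term only for $k=0$. If $X$ is the stationary solution with law $\mu_\alpha$, this yields
\begin{align*}
 \mu_\alpha(h)-\mu_2(h)\geq{}&\Ee[\varphi_0^+(X_1);\Omega_*,\,X_0\in D]\\
 &-C\eup^{-\eta R^2}\mu_\alpha(\eps V\I_D)-C\mu_\alpha(\jb\cdot\I_{D^c}).
\end{align*}
On $D$ we have $\eps V=\Psi_{\eps,p}$. On $D^c$ we have $\jb\cdot^p=\Psi_{\eps,p}$ and $3\eta|w|^2>\log(1/\eps)$. By \eqref{Psi}, the two subtracted terms are together at most
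\[
 C\eps\big(\eup^{-\eta R^2}+(\log(1/\eps))^{-(p-1)/2}\big).
\]

It remains to bound the first term from below. Let $s_0=R^{-2}$ and $\tilde L_s=L_{1-s_0+s}-L_{1-s_0}$ for $s\in[0,s_0]$. As $\sigma$ is injective, there is $a\geq1$ with $a|\sigma z|\geq3|z|$ for all $z$. Let $E$ be the event that $\tilde L$ has exactly one jump of size greater than $1$, that this size lies in $[aR,2aR]$, and that the rest of $\tilde L$ stays in the unit ball. The rest is an independent martingale with variance at most $Cs_0$. So for large $R$, and for $\eps$ so small that $c_\alpha\geq\frac12$,
\[
 \Pp(E)\geq cs_0\,\nu(aR\leq|z|\leq2aR)\geq c\eps R^{-4}.
\]
By the moment bound there is a constant $R_0$ such that $E'=\{|X_0|\vee|X_{1-s_0}|\leq R_0\}$ has probability at least $\frac12$. This event is independent of $E$, and it implies $X_0\in D$ when $\eps$ is small.

On $E$, the function $v_s=X_{1-s_0+s}-\sigma\tilde L_s$ satisfies the energy inequality
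\[
 \tfrac12\tfrac{\dif}{\dif s}|v_s|^2\leq\big\langle\kappa\Delta\sigma\tilde L_s-\Bcal(v_s+\sigma\tilde L_s,\sigma\tilde L_s),v_s\big\rangle\leq CR|v_s|^2+CR^2|v_s|.
\]
Since $s_0=R^{-2}$, we get $|v_{s_0}|\leq C$ on $E\cap E'$. There $|X_1|\geq3R-C\geq R+2$, and thus $\varphi_0(X_1)=1-\mu_2(h)\geq\frac12$, for large $R$. Altogether,
\[
 W_1(\mu_\alpha,\mu_2)\geq\eps\Big(cR^{-4}-C\eup^{-\eta R^2}-C(\log(1/\eps))^{-(p-1)/2}\Big).
\]
Fix $R$ so large that the second term in the bracket is at most a third of the first. For small $\eps$ the same is true of the last term, and the proof is complete.
\end{proof}

\section{A lower bound for multiplicative noise}\label{s:lower}

We now show that the logarithm in Theorem \ref{main1} is necessary. In our example the stationary diffusion lives on a hyperbola. Each jump leaves the curve along a tangent, so the distance from the curve records the quadratic variation of the noise.

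Let $d=2$, $m=1$, $F(r)=\sqrt{1+r^2}$, and
\[
 b(x)=\begin{pmatrix}-x_1\\-x_2+F(x_1)-x_1F'(x_1)+\frac12F''(x_1)\end{pmatrix},\qquad
 \sigma(x)=\begin{pmatrix}1\\F'(x_1)\end{pmatrix}.
\]
Since $F(r)-rF'(r)=1/F(r)$ and $F''=F^{-3}$, the coefficients are smooth and \textbf{(H1)} holds.

\begin{proposition}\label{lower}
These coefficients satisfy \textup{\textbf{(H2)}}. There is $c>0$ such that, for $\alpha$ close enough to $2$, every invariant probability measure $\mu_\alpha$ of \eqref{stableSDE} satisfies
\[
 W_1(\mu_\alpha,\mu_2)\geq c(2-\alpha)\log\frac1{2-\alpha}.
\]
\end{proposition}

\begin{proof}
Put $U(x)=x_2-F(x_1)$. By It\^o's formula $\dif U(Y_t)=-U(Y_t)\,\dif t$, and the first coordinate of $Y$ is an Ornstein--Uhlenbeck process. In the bi-Lipschitz coordinates $(x_1,U(x))$, the difference of two solutions driven by the same Brownian motion therefore decays like $\eup^{-t}$. This proves \textbf{(H2)} and shows that $U=0$ $\mu_2$-almost surely. As $U$ is $\sqrt2$-Lipschitz,
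\begin{equation}\label{WU}
 \sqrt2\,W_1(\mu_\alpha,\mu_2)\geq\mu_\alpha(|U|).
\end{equation}

Let $X$ be the stationary solution with law $\mu_\alpha$, and let $\xi$ be its first coordinate. Set
\[
 G(r,z)=F(r+z)-F(r)-F'(r)z,\qquad A=\int_0^1\eup^{s-1}F''(\xi_s)\,\dif s.
\]
It\^o's formula gives
\begin{equation}\label{Uform}
 U(X_1)-\eup^{-1}U(X_0)=\tfrac12A-\sum_{0<s\leq1}\eup^{s-1}G(\xi_{s-},\Delta L_s).
\end{equation}
Take $\delta=3\sqrt\eps$, with $\eps$ so small that $\delta\leq1$ and $c_\alpha\leq2$. From \eqref{levy},
\[
 \nu(|z|>\delta)\leq\tfrac29,\qquad\int_{|z|\leq\delta}z^2\,\nu(\dif z)=c_\alpha\delta^\eps,\qquad\int_{|z|\leq\delta}z^4\,\nu(\dif z)\leq C\eps^2.
\]
Moreover, $|G(r,z)|\leq z^2/2$ and $|G(r,z)+G(r,-z)-F''(r)z^2|\leq Cz^4$. By the symmetry of $\nu$, the part of the sum in \eqref{Uform} with $|\Delta L_s|\leq\delta$ thus equals
\[
 \tfrac12c_\alpha\delta^\eps A+\mathsf M+\mathsf R,\qquad\|\mathsf M\|_2\leq C\eps,\quad|\mathsf R|\leq C\eps^2,
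\]
where $\mathsf M$ is the compensated sum.

We have $\sup_{s\leq1}|\xi_s|\leq|\xi_0|+2\sup_{s\leq1}|L_s|$. The expectation of the right side is bounded uniformly in $\alpha$, by \eqref{invmom}, Doob's inequality for the small jumps and the first moment of the large ones. Hence there is a constant $c>0$ with $\Pp(A\geq c)\geq\frac34$. Let $E$ be the event that $A\geq c$ and that $L$ has no jump of size greater than $\delta$ during $[0,1]$. Then $\Pp(E)\geq\frac12$. Finally,
\[
 1-c_\alpha\delta^\eps=\tfrac12\,\eps\log(1/\eps)+O(\eps),
\]
which is positive for small $\eps$. By stationarity and \eqref{Uform},
\[
 2\mu_\alpha(|U|)\geq\Ee\big[|U(X_1)-\eup^{-1}U(X_0)|;E\big]\geq\tfrac c4\,(1-c_\alpha\delta^\eps)-C\eps.
\]
Together with \eqref{WU} this proves the proposition.
\end{proof}

The proof of Theorem \ref{main1} derives b) from a) without loss in the rate. Hence the order in a) cannot be improved for this equation either.

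\end{document}
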